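# Bayes-optimal cluster recovery in the labeled stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun and Proutiere showed that the least possible number of misclassified vertices in the labeled stochastic block model is $n\exp(-(1+o(1))nD)$, under three regularity assumptions and a sparsity assumption. We prove this formula assuming only $1/n\ll D\ll1$, using a polynomial-time algorithm that is given no parameters. Under the first of their regularity assumptions alone, the same algorithm attains the Bayes risk up to a factor $1+o(1)$. Earlier guarantees lost a factor $e^{o(nD)}$, or a constant factor for binary labels. We deduce the second-order threshold for exact recovery. We also show that, with no regularity at all, the usual one-vertex oracle bound can be off by an unbounded factor.

## 1. Model and results

Fix $K\ge2$, a probability vector $\alpha$ on $[K]$ with positive entries, and a finite label set $\mathcal L$. Let $p_{ab}=p_{ba}$, for $a,b\in[K]$, be distributions on $\mathcal L$ that depend arbitrarily on $n$. The clusters $\sigma_1,\dots,\sigma_n$ are i.i.d. with law $\alpha$, and $V_k=\{v:\sigma_v=k\}$. Given $\sigma$, we observe independent labels $X_{uv}=X_{vu}\sim p_{\sigma_u\sigma_v}$ for $u<v$.

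An estimator outputs a partition $\hat\sigma$. Its loss $\operatorname{err}(\hat\sigma)$ is the number of misclassified vertices, minimized over all namings of its classes by distinct positive integers.

For $t\in[0,1]$ put
$$Z_{abk}(t)=\sum_{\ell:\,p_{ak}(\ell)p_{bk}(\ell)>0}p_{ak}(\ell)^{1-t}p_{bk}(\ell)^t,\qquad I_{ab}(t)=-n\sum_k\alpha_k\log Z_{abk}(t).$$
Let $I_{ab}=\max_tI_{ab}(t)$ and $I=\min_{a\ne b}I_{ab}$. By the variational formula for Chernoff information, $I=nD(\alpha,p)$ in the notation of [YP].

Fix a vertex $v$ and write $\sigma_{-v}=(\sigma_w)_{w\ne v}$. If $\sigma_v=a$, the row $(X_{vw})_{w\neq v}$ has law $P_a=\bigotimes_{w\ne v}p_{a\sigma_w}$. An oracle that knows $\alpha$, $p$ and $\sigma_{-v}$ has conditional and average error probabilities
$$R^\sigma=1-\sum_x\max_a\alpha_aP_a(x),\qquad R=\mathbb E R^\sigma .$$

### Previous results

Let $0$ be the most frequent label and $\bar p=\max_{a,b,\ell\ne0}p_{ab}(\ell)$. Yun and Proutiere [YP] assume $1/n\ll\bar p\ll1$ and, for positive constants $\eta,c_1,c_2$:

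- **(A1)** $p_{ak}(\ell)\le\eta\,p_{bk}(\ell)$ for all $a,b,k,\ell$.
- **(A2)** $\sum_{k}\sum_{\ell\ne0}(p_{ak}(\ell)-p_{bk}(\ell))^2\ge c_1\bar p^2$ for $a\neq b$.
- **(A3)** $np_{ab}(\ell)\ge(n\bar p)^{c_2}$ for $\ell\ne0$.

They prove the lower bound $ne^{-(1+o(1))I}$ on the expected loss and attain it with high probability. The strongest related results I know are the following.

- Ariu, Proutiere and Yun [APY] attain this exponent in expectation, under (A1)–(A3) and $\bar p=O(\log n/n)$. Liu, Wang and Yue [LWY] do so for binary labels whose edge probabilities are a vanishing multiple of a fixed positive matrix.
- Optimal exponents are known in the assortative minimax setting [ZZ, GMZZ], and for models with one within-cluster and one between-cluster distribution [XJL, ADL].
- For binary labels, known $K$ and comparable edge probabilities, Zhou and Li [ZL] and Zhou [Z] attain the oracle rate up to a constant factor, under further signal conditions. In [Z] the block matrix is well conditioned and $n\bar p^2=O(1)$.
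- Mossel, Neeman and Sly [MNS] characterize exact recovery for two symmetric communities. Abbe and Sandon [AS] find the threshold for edge probabilities $Q\log n/n$ with $Q$ fixed.

### New results

Our standing assumption is
$$I\to\infty,\qquad I=o(n).\tag{H}$$
It follows from (A2) and $1/n\ll\bar p\ll1$. It also allows zero probabilities, arbitrarily rare labels, blocks whose densities have different orders of magnitude, and dense blocks with weak contrasts.

Let $\hat\sigma^*$ be the output of the algorithm in Section 2. The algorithm runs in polynomial time and is not given $K$, $\alpha$, $p$, or bounds on them. The lower bounds below apply even to estimators that know all the parameters.

**Theorem 1 (no regularity assumptions).** Assume (H). Then $R=e^{-(1+o(1))I}$, every estimator satisfies $\mathbb E\operatorname{err}(\hat\sigma)\ge(1-o(1))\,nR$, and
$$\mathbb E\operatorname{err}(\hat\sigma^*)=n\,e^{-(1+o(1))I}.$$

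The next theorem uses either (A1) or the following condition.

- **(T)** $I=O(\log n)$, and for some constant $s_0>0$ we have $\max_{s_0\le t\le1-s_0}I_{ab}(t)\ge I$ for all $a\ne b$.

The second part of (T) holds, with $t=1/2$, whenever $\alpha$ is uniform, $p_{aa}=P$, and $p_{ab}=Q$ for $a\ne b$. Here $P$ and $Q$ may have different supports.

**Theorem 2 (exact constant).** Assume (H), and either (A1) or (T). Then
$$\mathbb E\operatorname{err}(\hat\sigma^*)=(1+o(1))\,nR=(1+o(1))\inf_{\hat\sigma}\mathbb E\operatorname{err}(\hat\sigma).$$

**Corollary 3 (second-order threshold).** Assume (H) and (A1).

1. If $I=O(\sqrt n)$, then $R\asymp e^{-I}/\sqrt I$.
2. Put $\Delta_n=I-\log n+\frac12\log\log n$. Exact recovery with probability tending to one is possible if and only if $\Delta_n\to+\infty$, and $\hat\sigma^*$ then achieves it. If $\Delta_n\to-\infty$, every estimator succeeds with probability $o(1)$.

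In particular, the condition $\liminf I/\log n\ge1$ of [YP, Theorem 3] is not sufficient in the boundary case, as $I=\log n-\log\log n$ shows.

**Proposition 4 (the oracle bound can fail).** There is a model satisfying (H), with $K=4$, binary labels and $I=O(\log n)$, in which every estimator has $\mathbb E\operatorname{err}(\hat\sigma)\ge c\,I\cdot nR$.

So the formula $(1+o(1))nR$ needs some condition beyond (H). The improvements here are statistical: unlike the algorithms of [YP, APY], ours does not run in near-linear time.

### Conventions

Constants, including those in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on $K,\alpha,\mathcal L$ and the constants in the hypotheses in force. All $o(1)$ terms are deterministic, and $n$ is large. Put $\beta=\frac12\min_k\alpha_k$. We use the following fact.

**(N)** Let $U\subseteq[n]$. If two namings of a partition each classify more than half of every $V_k\cap U$ correctly, then they give the names $1,\dots,K$ to the same classes.

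## 2. The algorithm

For vertex sets $S,T$, let $N_\ell(S,T)$ be the number of ordered pairs $(u,v)\in S\times T$ with $u\ne v$ and $X_{uv}=\ell$.

For a matrix $Y$, let $\gamma(Y)$ be the minimum of $\max_{u,v}\|x_u\|_2\|y_v\|_2$ over factorizations $Y_{uv}=\langle x_u,y_v\rangle$. Let $\gamma^*$ be the dual norm. Both norms are semidefinite representable. Grothendieck's inequality, whose constant is less than 2, gives
$$\gamma^*(B)\le 2\max_{x,y\in\{\pm1\}^n}x^\top By\le8\max_{S,T}\Big|\sum_{S\times T}B_{uv}\Big|.\tag{1}$$
We write $\circ$ for the entrywise product and $\mathbf 1$ for the all-ones matrix. Ties are broken by any fixed rule, and an undefined step returns an arbitrary output.

### The pilot estimator

**Step 1.** For each $\ell\in\mathcal L$, let $A^\ell$ be the indicator matrix of label $\ell$, with zero diagonal. Consider entrywise nonnegative $n\times n$ matrices $Y^1,\dots,Y^{\lceil\sqrt n\rceil}$ with sum $\mathbf 1$. Minimize, to additive error 1, the convex function
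$$\Phi(Y)=\sum_j\Big[\gamma(Y^j)+\frac1{nj}\,\gamma^*\Big(Y^j\circ\big(A^\ell-\tfrac{j^2}n\mathbf 1\big)\Big)\Big].$$
Set $\hat G^\ell=\sum_jjY^j$.

The matrix $Y^j$ marks the pairs on which label $\ell$ has probability about $j^2/n$. Each level is normalized by its own noise size $nj$, so dense blocks do not drown out sparse ones.

**Step 2.** Represent vertex $u$ by its row $(\hat G^\ell_{uv})_{v,\ell}$, with distance $n^{-1}\|\cdot\|_1$. For $k=1,2,\dots$, run a polynomial-time 7-approximation for metric $k$-median with centers among the rows [CGTS]. Stop at the first $k=\hat K$ for which the cost is at most $10^6|\mathcal L|k^4n$.

Call the resulting clustering $\tau^0$. Let $\hat g_{ab}(\ell)$ be a median of $\hat G^\ell_{uv}$ over pairs with $\tau^0_u=a$ and $\tau_v^0=b$. Put $\hat g_a=(\hat g_{ak}(\ell))_{k,\ell}$ and $\hat d=\min_{a\ne b}\|\hat g_a-\hat g_b\|_\infty$.

**Step 3.** For $i=0,1,\dots,\lceil2\log_2n\rceil$, let $r_i=2^{-i}\sqrt n$ and let $T_k$ be the classes of $\tau^i$. Compute the profiles
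$$y_v(k,\ell)=\sqrt{nN_\ell(\{v\},T_k)/|T_k|}.$$
If $\|y_v-\hat g_{\tau^i_v}\|_\infty\le r_i$, keep $\tau_v^{i+1}=\tau^i_v$. Otherwise set $\tau_v^{i+1}=\arg\min_a\|y_v-\hat g_a\|_\infty$.

**Step 4.** Let $\tau$ be the last clustering, with classes $T_k$. Let $\hat\alpha_k$ be the fraction of vertices in $T_k$. Let $\hat p_{ab}$ be the distribution proportional to $N_\ell(T_a,T_b)$.

### The final classification

For each $v$, run the pilot on the data with $v$ deleted, obtaining $\tau,\hat\alpha,\hat p,\hat d$. Put
$$M=\min\{\hat d^{\,8/5},\tfrac1{10}\log n\}.$$
Let $f_w^{ab}(\ell)$ be $\log(\hat p_{b\tau_w}(\ell)/\hat p_{a\tau_w}(\ell))$ clipped to $[-M,M]$, with $\log(0/0)=0$. Define
$$\hat\Lambda_{ab}=\sum_{w\ne v}f^{ab}_w(X_{vw}),\qquad\hat\Gamma_{ab}=\hat\Lambda_{ab}+\log\frac{\hat\alpha_b}{\hat\alpha_a},\qquad\hat a_v=\arg\min_a\max_b\hat\Gamma_{ab}.$$
Note that $\hat\Gamma_{ab}=-\hat\Gamma_{ba}$.

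To reconcile the names used by different runs, run the pilot once on all the data. Let $\hat\sigma^*_v$ be the class of this run that overlaps most with class $\hat a_v$ of the run without $v$.

The use of Grothendieck's inequality for sparse graphs comes from [GV]. Leave-one-out refinement and the reconciliation step come from [GMZZ], and clipped likelihood ratios from [Hu]. Step 3 is a variant of Lloyd's iteration.

## 3. The oracle test

Put
$$g_{ab}(\ell)=\sqrt{np_{ab}(\ell)},\quad g_a=(g_{ak}(\ell))_{k,\ell},\quad d_{ab}=\|g_a-g_b\|_\infty,\quad d=\min_{a\ne b}d_{ab}.$$
Let $J_{ab}(t)=n\sum_k\alpha_k(1-Z_{abk}(t))$ and $J_{ab}=\max_tJ_{ab}(t)\le I_{ab}$. The function $J_{ab}(\cdot)$ is concave and nonnegative, so $J_{ab}\le2J_{ab}(1/2)$. Since $J_{ab}(1/2)=\frac12\sum_{k,\ell}\alpha_k(g_{ak}(\ell)-g_{bk}(\ell))^2$, we get $J_{ab}\asymp d_{ab}^2$.

Call a pair $a\ne b$ *close* if $J_{ab}\le3I$. A pair attaining $I$ is close. For close pairs, (H) gives $Z_{abk}(t)=1-o(1)$ uniformly, and hence $I_{ab}=(1+o(1))J_{ab}$. Therefore
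$$J_{ab}\ge(1-o(1))I\ \text{ for all }a\ne b,\qquad d_{ab}^2\asymp d^2\asymp I\ \text{ for close pairs}.\tag{2}$$

Let $\zeta=(I/n)^{1/4}$. Call $\sigma_{-v}$ *balanced* if each $k$ occurs in it between $(\alpha_k-\zeta)n$ and $(\alpha_k+\zeta)n$ times. By Hoeffding's inequality this fails with probability at most $Ce^{-c\sqrt{nI}}=O(e^{-2I})$.

Given $\sigma_{-v}$, define
$$I^\sigma_{ab}(t)=-\sum_{w\ne v}\log Z_{ab\sigma_w}(t),\quad I^\sigma_{ab}=\max_tI^\sigma_{ab}(t),\quad\Lambda_{ab}=\log\frac{P_b}{P_a},\quad R_{ab}=\sum_x\min(P_a(x),P_b(x)).$$
For balanced $\sigma_{-v}$ we have $I^\sigma_{ab}(t)=(1+O(\zeta))I_{ab}(t)$. In all cases,
$$R_{ab}\le e^{-I^\sigma_{ab}},\qquad R^\sigma\asymp\max_{a\ne b}R_{ab}.\tag{3}$$
The first bound follows from $\min(x,y)\le x^{1-t}y^t$. The second holds because the sum of all but the largest of the numbers $\alpha_aP_a(x)$ is comparable to the second largest.

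The next lemma uses the tilting method of [SGB]. Part (b) is the known prefactor estimate of [ZL], proved here for completeness.

**Lemma 5.** Let $\sigma_{-v}$ be balanced and let $a,b$ be close.

(a) $R_{ab}\ge\exp(-I^\sigma_{ab}-O(I^{3/4}))$.

(b) Under (A1), the maximizer of $I^\sigma_{ab}(t)$ lies in $[c,1-c]$, and $R_{ab}\asymp e^{-I^\sigma_{ab}}/\sqrt I$.

*Proof.* Write $I'=I^\sigma_{ab}\asymp I$ and $\Lambda=\Lambda_{ab}$, and let $t$ be a maximizer. Exchanging $a$ and $b$ if necessary, assume $t\ge1/2$. On the common support, $Q=e^{I'}P_a^{1-t}P_b^t$ is a product probability measure, with
$$\log(Q/P_a)=I'+t\Lambda,\qquad\log(Q/P_b)=I'-(1-t)\Lambda.$$
The derivative of $I^\sigma_{ab}(\cdot)$ at $t$ is $-\mathbb E_Q\Lambda$. Thus $\mathbb E_Q\Lambda\le0$, with equality if $t<1$.

(a) For $x,y>0$ and $\lambda=\log(y/x)$,
$$x^{1-t}y^t\,((1-t)\lambda)^2\lesssim\max(x,y)\min(1,\lambda^2)\asymp(\sqrt x-\sqrt y)^2.$$
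To see this, write $x^{1-t}y^t=ye^{-(1-t)\lambda}$ when $\lambda\ge0$, and use $x^{1-t}y^t\le xe^{-|\lambda|/2}$ when $\lambda<0$. It follows that $(1-t)\Lambda$ has mean zero and variance $O(I)$ under $Q$. With $\delta=I^{-1/4}$, Chebyshev's inequality gives
$$Q\{\log(Q/P_b)>(1+\delta)I'\}=O(I^{-1/2})=o(\delta).$$

The variable $\log(Q/P_a)$ has mean at most $I'$, and its negative part has mean at most $\mathbb E_Q(P_a/Q)\le1$. By Markov's inequality it is at most $(1+\delta)(I'+1)$ with probability at least $\delta/2$. So both logarithms are at most $(1+\delta)(I'+1)$ with probability at least $\delta/4$. This gives $R_{ab}\ge\frac\delta4e^{-(1+\delta)(I'+1)}$.

(b) Under (A1), $I^\sigma_{ab}(\cdot)$ vanishes at $0$ and $1$. Its negative second derivative is the sum of the variances of the summands of $\Lambda$ under the corresponding tilt. Changing the tilt changes each one-coordinate law by a bounded factor. So this sum is comparable to $\operatorname{Var}_Q\Lambda$ throughout $[0,1]$.

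Taylor expansion at the maximizer now gives $I'\asymp t^2\operatorname{Var}_Q\Lambda\asymp(1-t)^2\operatorname{Var}_Q\Lambda$. Hence $t\in[c,1-c]$ and $\operatorname{Var}_Q\Lambda\asymp I$.

The summands of $\Lambda$ are bounded, so the Berry–Esseen theorem applies with error $O(I^{-1/2})$. Thus $\Lambda$ lies in any given unit interval with $Q$-probability $O(I^{-1/2})$. For a large constant $C$, it lies in $[-C,C]$ with $Q$-probability $\gtrsim I^{-1/2}$. The claim follows from
$$R_{ab}=e^{-I'}\,\mathbb E_Q\min(e^{-t\Lambda},e^{(1-t)\Lambda}).\qquad∎$$

By (2), (3) and Lemma 5(a), $R=e^{-(1+o(1))I}$. In particular, events of probability $O(e^{-2I})$ have probability $o(R)$.

## 4. Analysis of the pilot

In this section $\sigma$ is fixed, with $|V_k|\ge\beta n$ for all $k$. We summarize the noise in a single random variable.

Put $\mu_\ell(S,T)=\mathbb E[N_\ell(S,T)\mid\sigma]$ and $|S|_*=\min\{|S|,\min_k|S\triangle V_k|\}$. Let $H(m)=m\log(en/m)$, with $H(0)=0$. This function is increasing on $[0,n]$ and satisfies
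$$m\le H(m)\le n,\qquad H(m)\le\lambda m+ne^{-\lambda}\quad(\lambda\ge0).\tag{4}$$
Define
$$\xi=\max_{S,T,\ell}\Big[\tfrac12\big(\sqrt{N_\ell(S,T)}-\sqrt{\mu_\ell(S,T)}\big)^2-2H(|S|_*)-2H(|T|_*)\Big]\ge0.$$

The variable $N_\ell(S,T)/2$ is a sum of independent $[0,1]$-valued variables. Chernoff's bound and the inequality $y\log(y/\mu)-y+\mu\ge(\sqrt y-\sqrt\mu)^2$ show that $\frac12(\sqrt{N_\ell}-\sqrt{\mu_\ell})^2>x$ has probability at most $2e^{-x}$. At most $(K+1)e^{H(m)}$ sets have $|S|_*=m$, so $\sum_Se^{-2H(|S|_*)}=O(1)$. A union bound gives
$$\mathbb P(\xi>x\mid\sigma)\le Ce^{-x}.\tag{5}$$

**Proposition 6.** If $\xi\le n/2$, then $\hat K=K$ and $\hat d=d+O(1)$. After renaming its classes, $\tau$ misclassifies $o(n)$ vertices, and for every $a$,
$$\sum_{w,\ell}\Big(\sqrt{\hat p_{a\tau_w}(\ell)}-\sqrt{p_{a\sigma_w}(\ell)}\Big)^2\le\rho:=C\Big(e^{-cI}+\frac{1+\xi}n\Big).\tag{6}$$

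*Proof.* The argument is deterministic. Since $\xi\le n/2$, we have $|\sqrt{N_\ell}-\sqrt{\mu_\ell}|\le3\sqrt n$ on every rectangle.

**Step 1.** Fix $\ell$ and a block $V_a\times V_b$, with indicator matrix $\mathbf 1_{ab}$. Write $g=g_{ab}(\ell)$ and $B=\mathbf 1_{ab}\circ(A^\ell-\frac{g^2}n\mathbf 1)$. Rectangles inside the block have $\mu_\ell\le ng^2$, so $|N_\ell-\mu_\ell|\le6ng+9n$. The diagonal contributes at most $n$ more to a rectangle sum of $B$. By (1),
$$\gamma^*(B)\le80n(g+1).\tag{7}$$

Consider the feasible point that assigns each block to the level $j=\max(1,\lceil g\rceil)$. We have $\gamma(\mathbf 1_{ab})=1$ and
$$\gamma^*\big(\mathbf 1_{ab}\circ(A^\ell-\tfrac{j^2}n\mathbf 1)\big)\le80n(g+1)+n|j^2-g^2|\le162nj.$$
This point has $\Phi\le163K^2$. So the computed point $Y$ has $\Phi(Y)\le200K^2$.

For the computed point, put $m_j=\langle Y^j,\mathbf 1_{ab}\rangle\ge0$. Then
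$$m_j\frac{g^2-j^2}n=\big\langle Y^j\circ(A^\ell-\tfrac{j^2}n\mathbf 1),\mathbf 1_{ab}\big\rangle-\langle Y^j,B\rangle.$$
Bound the right side by duality and (7), and divide by $(g+j)/n$. Since $g+j\ge\max(j,g+1)$, summing over $j$ gives $\sum_jm_j|g-j|\le80n^2\Phi(Y)$. Writing $G^\ell_{uv}=g_{\sigma_u\sigma_v}(\ell)$ and summing over blocks,
$$\sum_{u,v}|\hat G^\ell_{uv}-G^\ell_{uv}|\le16000K^4n^2.\tag{8}$$

**Step 2.** Choose as centers the most accurate row of each cluster. By (8), this solution has cost at most $32000|\mathcal L|K^4n$. Hence $\hat K\le K$, and the returned solution has cost $O(n)$.

True rows of different clusters are at distance at least $\beta d$. Call $u$ bad if its true row is at distance at least $\beta d/2$ from its assigned center. By (8) and the cost bound, there are $O(n/d)=o(n)$ bad vertices. Good vertices from different clusters have different centers. So $\hat K=K$, and after renaming $\tau^0$ is correct on every good vertex.

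Only $o(n^2)$ pairs in an estimated block lie outside the corresponding true block. By (8) and Markov's inequality, the medians therefore satisfy $\|\hat g_a-g_a\|_\infty\le C_1$. In particular $\hat d=d+O(1)$.

**Step 3.** Let $\varepsilon_i$ be the fraction of vertices misclassified by $\tau^i$, and put
$$W_i=\frac1n\sum_vd_{\sigma_v\tau^i_v}^2\ \ge\ d^2\varepsilon_i .$$
In round $i$, let $e_v=\|y_v-g_{\sigma_v}\|_\infty+C_1$.

*Claim.* Suppose $\varepsilon_i\le\beta/2$ and $s\ge C_2(1+\sqrt{W_i})$, where $C_2$ is a large constant. Then every set $U\subseteq\{v:e_v\ge s\}$ satisfies
$$s^2|U|\le C\big(\xi+H(|U|)+H(n\varepsilon_i)\big)\le C_3n.\tag{9}$$

To prove the claim, note that $|T_k|\ge\beta n/2$. Let $\bar g_{ak}(\ell)$ be the root mean square of $g_{a\sigma_w}(\ell)$ over $w\in T_k$. Symmetry of $p$ gives $|g_{a\sigma_w}(\ell)-g_{ak}(\ell)|\le d_{\sigma_wk}$, and so $|\bar g_{ak}(\ell)-g_{ak}(\ell)|\le\sqrt{2W_i/\beta}$.

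Each $v\in U$ thus has a coordinate in which $y_v$ differs from $\bar g_{\sigma_v}$ by at least $s/2$. Choose $S\subseteq U$ with $|S|\gtrsim|U|$ on which the cluster $a$, the coordinate $(k,\ell)$ and the sign of the difference are constant. We have
$$N_\ell(S,T_k)=\frac{|T_k|}n\sum_{v\in S}y_v(k,\ell)^2,\qquad\Big|\mu_\ell(S,T_k)-\frac{|T_k|}n|S|\,\bar g_{ak}(\ell)^2\Big|\le|S|.$$
Hence $|\sqrt{N_\ell}-\sqrt{\mu_\ell}|\ge\sqrt{|S|}\,(\frac s2\sqrt{\beta/2}-1)\gtrsim s\sqrt{|U|}$. Since $|S|_*\le|U|$ and $|T_k|_*\le n\varepsilon_i$, the definition of $\xi$ gives (9).

The triangle inequality gives two further facts about round $i$.

- (i) A correctly classified vertex that becomes misclassified has $e_v>r_i$.
- (ii) If $\sigma_v=a$, $\tau_v^{i+1}=b$ and $d_{ab}\ge2r_i$, then $e_v\ge d_{ab}/2$. Indeed, $d_{ab}\le e_v+r_i$ if $v$ passed the distance test, and $d_{ab}\le2e_v$ if it was sent to the nearest center.

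Let $i_1$ be the first index with $r_{i_1}<d/2$. Then $1\le i_1\le\frac12\log_2n$. Since $\varepsilon_0=O(1/d)$, we can fix $C_4$ such that $\varepsilon_0+C_3\sum_{j<i_1}r_j^{-2}\le C_4/d$. We show by induction that, for $i\le i_1$,
$$\varepsilon_i\le\varepsilon_0+C_3\sum_{j<i}r_j^{-2},\qquad W_i\le17C_4\,r_i^2/d.$$
For $i=0$ this follows from $W_0\le n\varepsilon_0$. Suppose it holds for some $i<i_1$. Then $1+\sqrt{W_i}=o(r_i)$, so (9) applies for all $s\ge r_i$. Fact (i) gives $\varepsilon_{i+1}\le\varepsilon_i+C_3r_i^{-2}$. By (ii), each pair with $d_{ab}\ge2r_i$ contributes at most $4C_3$ to $W_{i+1}$. Thus
$$W_{i+1}\le4K^2C_3+4r_i^2\varepsilon_{i+1}\le17C_4\,r_{i+1}^2/d,$$
because $r_{i+1}^2/d\ge d/16\to\infty$. This completes the induction.

Now let $i\ge i_1$, and suppose $W_i\le5C_4d$, as is true at $i=i_1$. Then (ii) and (9), with $s=d_{ab}/2$, apply to all pairs $a\ne b$. They give
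$$nW_{i+1}\le C_5\big(\xi+H(n\varepsilon_{i+1})+H(n\varepsilon_i)\big).$$
In particular $W_{i+1}=O(1)$, so the supposition persists. By (4) with $\lambda=d^2/(4C_5)$, for every $j$,
$$C_5H(n\varepsilon_j)/n\le W_j/4+C_5e^{-\lambda}.$$
Hence $W_{i+1}\le W_i/3+C(\xi/n+e^{-\lambda})$. At least $\log_2n$ rounds remain after round $i_1$, and $\lambda\asymp I$. So the final values $W,\varepsilon$ satisfy
$$W+H(n\varepsilon)/n\lesssim e^{-cI}+(1+\xi)/n.\tag{10}$$
Also $\varepsilon\le W/d^2=o(1)$.

**Step 4.** Let $\nu\asymp n^2$ be the number of off-diagonal pairs in $T_a\times T_b$. By the definition of $\xi$,
$$n\Big(\sqrt{\hat p_{ab}(\ell)}-\sqrt{\mu_\ell(T_a,T_b)/\nu}\Big)^2\lesssim\frac{\xi+H(n\varepsilon)}n .$$
The number $\sqrt{n\mu_\ell(T_a,T_b)/\nu}$ is the root mean square of $g_{\sigma_u\sigma_v}(\ell)$ over these pairs. It is within $O(\sqrt W)$ of $g_{ab}(\ell)$, because $|g_{\sigma_u\sigma_v}(\ell)-g_{ab}(\ell)|\le d_{\sigma_ua}+d_{\sigma_vb}$. Finally,
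$$\sum_{w,\ell}\Big(\sqrt{p_{a\tau_w}(\ell)}-\sqrt{p_{a\sigma_w}(\ell)}\Big)^2\le|\mathcal L|\,W.$$
These three bounds and (10) give (6). ∎

## 5. Proofs of Theorems 1 and 2

### 5.1 The lower bound

Let $\mathcal G$ be the event that all clusters have size at least $\beta n$ and $\xi\le n/2$. By (5), $\mathbb P(\mathcal G^c)\le Ce^{-cn}=o(R)$. Let $\tau$ be the pilot run on all the data, and let $\hat\sigma$ be any estimator.

We build a guess for $\sigma_v$ from $X$ and $\sigma_{-v}$. Name the classes of $\hat\sigma$ so as to best match $\sigma_{-v}$. If this leaves at most $\beta n/4$ mistakes outside $v$, guess the name of the class of $v$. Otherwise use $\tau$ in place of $\hat\sigma$, again with its best naming outside $v$. Like any guess based on this information, it is wrong with probability at least $R$.

On $\mathcal G$, fact (N) shows that the naming used agrees with the globally optimal naming of the partition used. Moreover, $\tau$ is used only if $\operatorname{err}(\hat\sigma)>\beta n/4$, and $\operatorname{err}(\tau)=o(n)$. So on $\mathcal G$ the number of wrong guesses is at most
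$$\operatorname{err}(\hat\sigma)+\operatorname{err}(\tau)\,1\{\operatorname{err}(\hat\sigma)>\beta n/4\}\le(1+o(1))\operatorname{err}(\hat\sigma).$$
Taking expectations gives $nR\le(1+o(1))\mathbb E\operatorname{err}(\hat\sigma)+o(nR)$.

### 5.2 Reduction to one vertex

Fix $v$. From now on, $\xi,\tau,\hat p,\hat\alpha,\hat d$ refer to the data with $v$ deleted, to which Section 4 applies with $n-1$ in place of $n$. Let $\mathcal G_v$ be the event that $\sigma_{-v}$ is balanced and $\xi\le3I$. Then $\mathbb P(\mathcal G_v^c)=O(e^{-2I})$.

On $\mathcal G_v$, name the classes of $\tau$ as in Proposition 6. On $\mathcal G\cap\mathcal G_v$ both pilot runs make $o(n)$ mistakes, so the reconciliation matches their classes correctly. Hence
$$\mathbb E\operatorname{err}(\hat\sigma^*)\le\sum_v\mathbb P(\hat a_v\ne\sigma_v,\ \mathcal G_v)+O(ne^{-2I}).\tag{11}$$

Condition on $\sigma_{-v}$ and on all labels not involving $v$, and assume $\mathcal G_v$. The functions $f^{ab}_w$ are then fixed, while $\sigma_v$ and the row of $v$ still have joint law $\alpha_aP_a(x)$. We also have
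$$\hat\alpha=\alpha+o(1),\quad M\to\infty,\quad M=O(I^{4/5}),\quad e^M\le n^{1/10},\quad\rho\lesssim e^{-cI}+I/n.\tag{12}$$

Fix $a\ne b$ and $t\in(0,1)$. Put
$$\hat\varphi_w(\ell)=p_{a\sigma_w}(\ell)e^{tf^{ab}_w(\ell)},\qquad\varphi_w(\ell)=p_{a\sigma_w}(\ell)^{1-t}p_{b\sigma_w}(\ell)^t.$$
Let $\hat Z_w$ and $Z_w$ be their sums over $\ell$, and define
$$m=\sum_w|\hat Z_w-Z_w|,\qquad\kappa=\sum_{w,\ell}\big(\sqrt{\hat\varphi_w(\ell)}-\sqrt{\varphi_w(\ell)}\big)^2.$$

**Lemma 7.** With $s=\min(t,1-t)$,
$$m+\kappa\lesssim e^{2M}(\rho+d_{ab}\sqrt\rho)+e^{-sM}d_{ab}^2.\tag{13}$$
Under (A1),
$$m\lesssim d_{ab}\sqrt\rho+e^M\rho,\qquad\kappa\lesssim e^M\rho.\tag{14}$$

*Proof.* For each $(w,\ell)$, write $x=p_{a\sigma_w}(\ell)$ and $y=p_{b\sigma_w}(\ell)$, with estimates $\hat x=\hat p_{a\tau_w}(\ell)$ and $\hat y=\hat p_{b\tau_w}(\ell)$. Put
$$z=\max(x,y),\qquad h=|\sqrt x-\sqrt y|,\qquad\delta^2=(\sqrt x-\sqrt{\hat x})^2+(\sqrt y-\sqrt{\hat y})^2.$$
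Summing over $(w,\ell)$, we have $\sum\delta^2\le2\rho$ and $\sum h^2\lesssim d_{ab}^2$, and so $\sum\delta h\lesssim d_{ab}\sqrt\rho$. Define
$$E=\hat\varphi-\varphi-t\big[(\hat y-y)-(\hat x-x)\big],\qquad F=(\sqrt{\hat\varphi}-\sqrt\varphi)^2.$$
The bracket sums to zero over $\ell$. Thus $m\le\sum|E|$ and $\kappa=\sum F$.

Take $r=e^M/9$ to prove (13), and $r=\eta$ to prove (14). In both cases $1\le r\le e^M/9$.

*Case 1: $z\le4r\delta^2$.* All of $x,y,\hat x,\hat y$ are $O(r\delta^2)$, so $|E|+F\lesssim e^Mr\delta^2$.

*Case 2: $z>4r\delta^2$ and $\min(x,y)\ge z/r$.* The relative errors $A=\hat y/y-1$ and $B=\hat x/x-1$ lie in $[-3/4,5/4]$ and are $O(\delta\sqrt{r/z})$. Hence $\hat y/\hat x\in[1/(9r),9r]$, and no clipping occurs. So $\hat\varphi=\varphi(1+A)^t(1+B)^{-t}$. Since $\varphi\le z$, Taylor expansion gives $F\lesssim r\delta^2$ and
$$E=tA(\varphi-y)-tB(\varphi-x)+O(r\delta^2).$$
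The number $\varphi$ lies between $x$ and $y$, and $|x-y|\le2h\sqrt z$. Therefore $|E|\lesssim\sqrt r\,\delta h+r\delta^2$.

*Case 3: $z>4r\delta^2$ and $\min(x,y)<z/r$.* This case does not arise under (A1) with $r=\eta$. So $r=e^M/9$ is large, and $h^2\asymp z$.

If $x<y$, then $\hat\varphi\le(z/r)e^{tM}=9ze^{-(1-t)M}$. If $y<x$, then $\hat x\ge z/4$ and $\hat y\le9z/(4r)$, so $\hat\varphi\lesssim ze^{-tM}$. In both cases $\varphi\le zr^{-s}$, and the bracket in $E$ is $O(\delta\sqrt z)$. Thus $|E|+F\lesssim e^{-sM}h^2+\delta h$.

Summing over $(w,\ell)$ proves both statements. ∎

### 5.3 The exponent

Fix $s\in(0,1/2)$. By (2), (12) and (13), $m=o(d_{ab}^2)=o(J_{ab})$ uniformly for $t\in[s,1-s]$. For $\theta\ge0$, Markov's inequality gives
$$P_a(\hat\Gamma_{ab}\ge-\theta)\le Ce^\theta\prod_w\hat Z_w\le C\exp\Big(\theta+m-\sum_w(1-Z_w)\Big).$$
By balance, $\sum_w(1-Z_w)=(1+o(1))J_{ab}(t)$. Take $t=s+(1-2s)t^*$, where $t^*$ maximizes $J_{ab}(\cdot)$. Concavity and nonnegativity give $J_{ab}(t)\ge(1-2s)J_{ab}$. Since $s$ is arbitrary,
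$$P_a(\hat\Gamma_{ab}\ge-\theta)\le\exp\big(\theta-(1-o(1))J_{ab}\big).\tag{15}$$

If $\hat\Gamma_{ab}<0$ for all $b\ne a$, then $\hat a_v=a$. So (2), (11) and (15) with $\theta=0$ give $\mathbb E\operatorname{err}(\hat\sigma^*)\le ne^{-(1-o(1))I}$. Together with Sections 3 and 5.1, this proves Theorem 1. ∎

### 5.4 The constant

The algorithm may disagree with the oracle when two posterior probabilities are nearly tied, and such ties can have probability comparable to $R$. The next lemma shows that these disagreements cost almost nothing.

Put $\Gamma_{ab}=\Lambda_{ab}+\log(\alpha_b/\alpha_a)$. For $\theta>0$, let
$$\mathcal B_{ab}=\{x:\ P_a(x)>0,\ \ \hat\Gamma_{ab}-\Gamma_{ab}>\theta,\ \ \hat\Gamma_{ab}\ge-\theta\}.$$

**Lemma 8.** The conditional probability that $\hat a_v\ne\sigma_v$ is at most $e^{2\theta}R^\sigma+\sum_{a\ne b}P_a(\mathcal B_{ab})$.

*Proof.* At a row $x$, let $a$ be the oracle's choice and $b$ the algorithm's choice. The error probability equals $R^\sigma$ plus the sum over $x$ of $\alpha_aP_a(x)-\alpha_bP_b(x)$. Rows that lie in $\mathcal B_{ak}$ for some $k\ne a$ contribute at most the sum in the statement.

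Consider any other row with $b\ne a$ and $P_a(x)>0$. Since $\Gamma_{ak}\le0$ and $x\notin\mathcal B_{ak}$, we have $\hat\Gamma_{ak}\le\theta$ for all $k$. By the choice of $b$,
$$\hat\Gamma_{ba}\le\max_k\hat\Gamma_{bk}\le\max_k\hat\Gamma_{ak}\le\theta.$$
So $\hat\Gamma_{ab}\ge-\theta$. As $x\notin\mathcal B_{ab}$, this forces $\Gamma_{ab}\ge-2\theta$. The row therefore contributes at most
$$(e^{2\theta}-1)\alpha_bP_b(x)\le(e^{2\theta}-1)\sum_{k\ne a}\alpha_kP_k(x).$$
These terms sum to at most $(e^{2\theta}-1)R^\sigma$. ∎

For each close pair, choose $t$ as follows. Under (A1), take the maximizer of $I^\sigma_{ab}(\cdot)$. Under (T), take $t\in[s_0,1-s_0]$ with $I_{ab}(t)\ge I$. In both cases $t\in[s,1-s]$ for a constant $s>0$. Put $Z=\prod_wZ_w$ and $\hat Z=\prod_w\hat Z_w$.

There is a deterministic positive sequence $\delta_n\to0$ such that, for all close pairs,
$$m\le\delta_n(1+\xi),\qquad Z\kappa\le\delta_n^3(1+\xi)R^\sigma,\qquad\Big|\log\frac{\hat\alpha_b\alpha_a}{\hat\alpha_a\alpha_b}\Big|\le\delta_n.\tag{16}$$
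The last bound comes from (12). We check the first two under each hypothesis.

- Under (A1), Lemma 5(b) and (3) give $Z\lesssim\sqrt I\,R^\sigma$. By (6), (12) and (H), both $\sqrt{I\rho}$ and $\sqrt I\,e^M\rho$ are at most $o(1)(1+\xi)$. Now apply (14).
- Under (T), we have $\rho\le e^{-cI}$ and $M\asymp I^{4/5}$, so (13) gives $m+\kappa\le e^{-cI^{4/5}}$. Also $\zeta I\to0$, so $Z\le e^{-I+o(1)}$. Lemma 5(a), applied to a pair attaining $I$, gives $R^\sigma\ge e^{-I-O(I^{3/4})}$. Hence $Z\kappa=o(R^\sigma)$.

Set $\theta=4\delta_n(1+\xi)/s$. For a close pair, consider the product probability measures
$$\hat Q=\bigotimes_w\frac{\hat\varphi_w}{\hat Z_w}=\frac{e^{t\hat\Lambda_{ab}}P_a}{\hat Z},\qquad Q=\bigotimes_w\frac{\varphi_w}{Z_w}=\frac{e^{t\Lambda_{ab}}P_a}{Z}.$$
Since $Z_w\ge1/2$, we have $\hat Z\le e^{2m}Z$. Squared Hellinger distance is subadditive over products, and nonzero vectors satisfy $\big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\big\|\le2\frac{\|x-y\|}{\|y\|}$. Therefore
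$$\sum_x\big(\sqrt{\hat Q(x)}-\sqrt{Q(x)}\big)^2\le8\kappa.$$

On $\mathcal B_{ab}$, (16) gives $t(\hat\Lambda_{ab}-\Lambda_{ab})\ge3\delta_n(1+\xi)\ge2m+\delta_n$. So $\hat Q\ge e^{\delta_n}Q$ there, and consequently $\hat Q(\mathcal B_{ab})\lesssim\kappa/\delta_n^2$. On $\mathcal B_{ab}$ we also have $\hat\Lambda_{ab}\ge-\theta-O(1)$. Thus
$$P_a(\mathcal B_{ab})\lesssim e^\theta\hat Z\,\hat Q(\mathcal B_{ab})\lesssim e^{2\theta}\,\frac{Z\kappa}{\delta_n^2}\le e^{2\theta}\delta_n(1+\xi)R^\sigma.$$

For pairs that are not close, (15) gives $P_a(\mathcal B_{ab})\le e^{\theta-2I}$. By Lemma 8, the conditional error probability on $\mathcal G_v$ is at most
$$e^{2\theta}\big[(1+C\delta_n(1+\xi))R^\sigma+Ce^{-2I}\big].$$

By (5), uniformly over balanced $\sigma_{-v}$,
$$\mathbb E[e^{2\theta}\mid\sigma_{-v}]=1+o(1),\qquad \mathbb E[(1+\xi)e^{2\theta}\mid\sigma_{-v}]=O(1).$$
Since $R^\sigma$ depends only on $\sigma_{-v}$, we obtain $\mathbb P(\hat a_v\ne\sigma_v,\mathcal G_v)\le(1+o(1))R$. With (11) and Section 5.1, this proves Theorem 2. ∎

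## 6. Proof of Corollary 3

**Part 1.** Let $\omega$ be the largest deviation of the cluster frequencies in $\sigma_{-v}$ (counts divided by $n$) from $\alpha$. For close pairs, $I^\sigma_{ab}=I_{ab}+O(I\omega)$. For balanced $\sigma_{-v}$, the other pairs have $R_{ab}\le e^{-2I}$. So (3) and Lemma 5(b) give $R^\sigma\asymp e^{-I+O(I\omega)}/\sqrt I$ for balanced $\sigma_{-v}$. By Hoeffding's inequality, $\sqrt n\,\omega$ has uniformly sub-Gaussian tails. Averaging proves part 1.

**Part 2.** Put $\nu_n=ne^{-I}/\sqrt I$. Then $\nu_n\to0$ if and only if $\Delta_n\to+\infty$, and $\nu_n\to\infty$ if and only if $\Delta_n\to-\infty$. Along any subsequence with $I>2\log n$, we have $\Delta_n\to+\infty$, and Theorem 1 gives exact recovery. So assume $I\le2\log n$. Then $\mathbb E\operatorname{err}(\hat\sigma^*)\asymp\nu_n$, which proves sufficiency.

For the converse, let $U=\{1,\dots,\lfloor n/2\rfloor\}$ and reveal $\sigma$ outside $U$. With probability $1-o(1)$ every cluster meets $U^c$, and then a correct partition determines $\sigma$. It therefore suffices to bound $F=\mathbb P(\tilde\sigma\ne\sigma)$ from below, for any estimator $\tilde\sigma$ based on $(X,\sigma_{U^c})$.

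Let $a,b$ attain $I$. Put
$$Y=Y(X,\sigma)=\sum_{v\in U\cap V_a}Y_v,\qquad Y_v=\min(1,e^{\Lambda_{ab}(v)}),$$
where $\Lambda_{ab}(v)$ is evaluated at the row of $v$. Let $\pi$ be the posterior law of $\sigma$. Changing $\sigma_v$ from $a$ to $b$ multiplies $\pi$ by at least $\beta Y_v$. So $1-\pi(\sigma')\ge\beta Y(X,\sigma')\pi(\sigma')$ for every $\sigma'$ in the support of $\pi$. Taking $\sigma'=\tilde\sigma$ and averaging gives $F\ge\beta\,\mathbb E[Y1\{\tilde\sigma=\sigma\}]$. Hence, for every $y>0$,
$$F\ge\frac{\beta y}{1+\beta y}\,\mathbb P(Y\ge y).\tag{17}$$

Condition on a $\sigma$ for which all $\sigma_{-v}$ are balanced and $|U\cap V_a|\ge\beta n/2$. This event has probability $1-o(1)$. By Lemma 5(b), $\mathbb EY_v=R_{ab}\asymp\nu_n/n$.

For distinct $u,v\in U\cap V_a$, the variables $Y_u$ and $Y_v$ are independent and identically distributed given $X_{uv}$. Let $\lambda=\log(p_{ba}/p_{aa})$, which is bounded by (A1). The function $x\mapsto\log\min(1,e^x)$ is 1-Lipschitz. So $\mathbb E[Y_v\mid X_{uv}=\ell]$ is within a factor $e^{|\lambda(\ell)|}$ of a number that does not depend on $\ell$. Consequently
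$$\operatorname{Cov}(Y_u,Y_v)\lesssim R_{ab}^2\,\mathbb E\lambda(X_{uv})^2\lesssim R_{ab}^2\,I/n.$$

Thus $\mathbb EY\asymp\nu_n$ and $\operatorname{Var}Y\le\mathbb EY+o((\mathbb EY)^2)$. Apply (17) with $y=c\nu_n$ for a small constant $c$. Along any subsequence on which $\nu_n$ is bounded away from zero, the Paley–Zygmund inequality shows that $F$ is bounded away from zero. If $\nu_n\to\infty$, Chebyshev's inequality shows that $F\to1$. ∎

## 7. Proof of Proposition 4

Take $K=4$ and $\alpha$ uniform. Let $\mu\to\infty$ with $\mu=O(\log n)$. Join vertices of clusters $a$ and $b$ with probability $q=4\mu/n$ if $|a-b|=1$, and never otherwise.

The clusters adjacent to $1,2,3,4$ are $\{2\},\{1,3\},\{2,4\},\{3\}$ respectively. Direct computation gives $I=-\frac n4\log(1-q)=\mu+o(1)$. Also $I_{13}(t)=tI$, so (T) fails.

The four adjacency sets are distinct. The rule that reads off the set of clusters in which $v$ has neighbors therefore errs only if $v$ misses an adjacent cluster. So
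$$R\le2(1-q/4)^{n-1}\lesssim e^{-\mu}.$$

Again reveal $\sigma$ outside $U=\{1,\dots,\lfloor n/2\rfloor\}$. For $v\in U$, let $\mathcal F_v$ be the event that:

- $\sigma_v=2$ and $\big||V_1|-|V_4|\big|\le n^{2/3}$;
- $v$ has exactly one neighbor $w$ in $V_1$, and $w\in U$;
- every neighbor of $v$ in $V_3$ has a neighbor in $V_4$.

With probability $\frac14-o(1)$ we have $\sigma_v=2$, all cluster sizes are within $n^{2/3}/2$ of $n/4$, and $|V_1\cap U|\ge n/10$. Given such a $\sigma$, the last two conditions are independent. Their probabilities are $\asymp\mu e^{-\mu}$ and $1-O(\mu e^{-\mu})$. Hence $\mathbb P(\mathcal F_v)\gtrsim\mu e^{-\mu}$.

On $\mathcal F_v$, change $(\sigma_v,\sigma_w)$ from $(2,1)$ to $(4,3)$ and keep the graph. Every edge still joins adjacent clusters. The number of vertex pairs lying in adjacent clusters changes by $|V_4|-|V_1|+1$. So the probability of the configuration changes by a factor $(1-q)^{O(n^{2/3})}=1+o(1)$.

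This map is injective: afterwards, $w$ is the only neighbor of $v$ whose sole neighbor in cluster 4 is $v$. The map preserves $(X,\sigma_{U^c})$ and changes $\sigma_v$. Any guess of $\sigma_v$ is therefore wrong on at least one member of each of these disjoint pairs of configurations. So it errs with probability $\gtrsim\mu e^{-\mu}$.

Finally, given $\hat\sigma$, obtain guesses by naming its classes to best match $\sigma$ on $U^c$. Except with probability $e^{-cn}$, every cluster has at least $n/10$ vertices in $U^c$. By (N), this naming is then globally optimal whenever $\operatorname{err}(\hat\sigma)<n/20$. In all cases on this event there are at most $20\operatorname{err}(\hat\sigma)$ wrong guesses. Hence
$$\mathbb E\operatorname{err}(\hat\sigma)\gtrsim n\mu e^{-\mu}\gtrsim I\cdot nR.\qquad∎$$
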